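# Continuous actions identify long term effects under hidden confounding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Standard methods for extrapolating a long term dose response from a short term experiment fail when one hidden trait affects the action, the short term reward, and the long term reward. Existing remedies use proxies, instruments, additional short term measurements, or restrictions on the form of the bias. We show that a continuous action can take their place. Suppose the action operates through the short term reward, and the long term reward satisfies a completeness condition. Then, for an open dense set of Hölder mechanisms, the entire long term dose response curve is identified. The confounder may take values in any Polish space and may also drive selection into the experiment. The experiment needs to record only one binary outcome, over an arbitrarily short interval of actions. When the confounder and the short term reward take finitely many values, we give an identifying condition that involves only observed variables, and an estimator that attains the minimax uniform rate. In that case we also determine, to within one arm, how many experimental arms identification requires.

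## 1 Introduction and related work

Experiments often end before the outcome of interest is realized. Administrative records follow people for longer, but their actions are not randomized. Long term causal inference joins the two sources through a short term reward that both record.

Singh and Zhou (2022) develop this program for a continuous action $D$, such as class size. They regress the long term reward $Y$ on the short term reward $S$ in observational data, and integrate the regression against the experimental distribution of $S$. Their identifying formulas rest on statistical surrogacy (Prentice, 1989; Athey et al., 2019) or related conditions such as latent unconfoundedness (Athey et al., 2020). These conditions generally fail when a hidden trait $U$, such as family support, affects class placement, test scores, and earnings. The estimated curve can then slope the wrong way. We ask whether the curve can still be recovered, without measuring any additional variable.

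Our primary contribution is to show that it generically can (Theorem 1 and Proposition 1). We allow $U$ to affect every variable, including membership in the experimental sample. Its state space and distribution are unknown, and no functional form is imposed. We keep two substantive assumptions: the action affects $Y$ only through $S$, and $Y$ is informative about $U$ in the sense of bounded completeness.

The argument compares two averages of one hidden object, the density of $(D,S)$ given $U$. The observational law is linear in this density. The experimental law is nonlinear in it, because randomization divides out the hidden propensity score. A continuous action moves the hidden density in many directions. We show that this motion reveals the derivatives of the nonlinearity to every order, and that these derivatives determine the confounding.

With finitely many latent classes and short term rewards, the nonlinearity is a rational function whose poles are the classes (Theorem 2). This gives an estimator that is minimax optimal in sup norm, in which the experiment contributes only a parametric error (Theorem 3). It also gives a threshold for the number of arms (Theorem 4). Two arms always fall below the threshold, so the phenomenon is invisible in treatment-control designs.

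The closest work is Imbens et al. (2022), who address persistent confounding using three sequential groups of short term outcomes, two of which satisfy completeness conditions. Ghassami et al. (2022) use equi-confounding restrictions or auxiliary variables. Hung and Chen (2026) use proxies, as do Guo et al. (2026) in front-door models with a confounded mediator. Liu and Ghassami (2026) use an instrument for $S$, and Kawato (2026) measures the confounding characteristic in the experiment. We use no such variables. Several of these papers allow direct effects of the action on $Y$, which we do not, so the models are not nested.

We borrow ideas from three other literatures. Completeness is standard in measurement error and proximal models (Hu and Schennach, 2008; Miao et al., 2018). Henry et al. (2014) show that an exclusion restriction determines a mixture of $k$ components up to $k(k-1)$ parameters. Our finite class results use the experiment to remove this ambiguity, in the generic sense of Allman et al. (2009). Finally, the principle that a sufficiently irregular path determines a derivative along it comes from rough path theory (Hairer and Pillai, 2013; Friz and Shekhar, 2013). Our richness condition adapts theirs, and it is generic for much the same reason as the self-similarity condition of Giné and Nickl (2010).

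Section 2 states the model. Section 3 treats general confounders. Sections 4 and 5 construct and analyze the estimator for latent classes. Section 6 applies the analysis to experimental design. Full proofs are in the appendices.

## 2 Problem: Long term effects with a hidden confounder

### 2.1 Goal: Long term dose response in both populations

Let $G\in\{\mathrm{exp},\mathrm{obs}\}$ indicate the sample. The action $D$ lies in $[0,1]$, and $S,Y,U$ lie in Polish spaces $\mathcal S,\mathcal Y,\mathcal U$. We condition on any observed context and suppress it. Fix a probability measure $\nu$ on $\mathcal S$ and a Borel set $A$ with $0<\nu(A)<1$.

**Definition 1 (Confounded surrogate model).**

1. The confounder $U$ has law $\pi$ when $G=\mathrm{obs}$, and density $\eta$ with respect to $\pi$ when $G=\mathrm{exp}$.
2. When $G=\mathrm{obs}$, the action has density $f(d,u)$ given $U=u$. When $G=\mathrm{exp}$, it is independent of $U$.
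3. Given $(G,D,U)$, the short term reward has density $g(D,s,U)$ with respect to $\nu$.
4. Given $(G,D,S,U)$, the long term reward has law $K(\cdot\mid S,U)$.

We observe $(D,S,Y)$ when $G=\mathrm{obs}$, and $(D,1\{S\in A\})$ when $G=\mathrm{exp}$.

Call $a(d)(s,u)=f(d,u)g(d,s,u)$ the *mechanism*. For a function $\xi(s,u)$, write $\xi_B(u)=\int_B\xi(s,u)\,d\nu(s)$, and define a signed measure on $\mathcal S\times\mathcal Y$ by

$$\mathcal K\xi(B\times C)=\iint 1_B(s)K(C\mid s,u)\,\xi(s,u)\,d\nu(s)\,d\pi(u).$$

Then $f(d)=a_{\mathcal S}(d)$, $g(d)=a(d)/f(d)$, and $\int_0^1f(d)\,\mathrm dd=1$. The two samples determine

$$\mathcal Ka(d)\qquad\text{and}\qquad e(d)=\mathbb P(S\in A\mid D=d,G=\mathrm{exp})=\int\frac{a_A(d)}{f(d)}\,\eta\,d\pi.\tag{1}$$

**Definition 2 (Targets).** Under the intervention $D=d$, the law of $(S^{(d)},Y^{(d)})$ is $\Pi^{\mathrm{obs}}(d)=\mathcal Kg(d)$ in the observational population and $\Pi^{\mathrm{exp}}(d)=\mathcal K\{\eta g(d)\}$ in the experimental population. When $Y$ is real and integrable, the dose response $\theta^G(d)$ is its mean under $\Pi^G(d)$.

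### 2.2 Previous work: The surrogate formula

The surrogate formula is $\int\mathbb E(Y\mid s,G=\mathrm{obs})\,d\mathbb P(s\mid d,G=\mathrm{exp})$. In our model it can produce sign reversals akin to the surrogate paradox (Chen et al., 2007).

**Example 1 (Wrong sign).** Let $U,S,Y\in\{0,1\}$, with $U$ uniform in both samples. Take $c_0,c_1\in(0,1)$ and

$$f(d,u)\propto e^{b_ud},\qquad \operatorname{logit}\mathbb P(S=1\mid d,u)=-3+6u+c_ud,\qquad \mathbb E(Y\mid s,u)=0.3+0.4u-0.2s.$$

With $A=\{1\}$, the function $e$ is strictly increasing, so $\theta^G(d)=0.5-0.2e(d)$ is strictly decreasing. In the observational sample, however, $\mathbb P(U=1\mid S=1)-\mathbb P(U=1\mid S=0)>0.8$. Hence $\mathbb E(Y\mid S=1)>\mathbb E(Y\mid S=0)$, and the surrogate formula is strictly increasing. Section 4 recovers the true curve for almost every $(b_0,b_1,c_0,c_1)$, without knowledge of these functional forms.

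## 3 Statistical framework: Identification from a continuous action

### 3.1 Main assumptions: Completeness and richness

Fix an integer $r\ge0$ and a concave increasing modulus $\omega$ with $\omega(h)\to0$ and $h/\omega(h)\to0$ as $h\downarrow0$. The choice $\omega(h)=h^\alpha$, with $0<\alpha<1$, gives Hölder smoothness $r+\alpha$, which may be arbitrarily high. Unless another measure is shown, $L^q$ means $L^q(\nu\otimes\pi)$, with pairing $\langle\cdot,\cdot\rangle$.

**Assumption 1 (Model class).**

1. Overlap: $a$ and $\eta$ are bounded above and away from zero.
2. Smoothness: $a:[0,1]\to L^\infty$ is $r$ times differentiable, and $\|a^{(r)}(d)-a^{(r)}(\tilde d)\|_\infty\le C\omega(|d-\tilde d|)$ for some $C<\infty$.
3. Completeness: if $\xi$ is bounded and $\mathbb E\{\xi(S,U)\mid S,Y,G=\mathrm{obs}\}=0$, then $\xi=0$ almost everywhere.
4. Selection: $\eta$ is measurable, up to null sets, with respect to the functions $a_B(d)$, for Borel sets $B$ and $d\in[0,1]$.

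Given overlap, completeness says that $\mathcal K$ is injective on $L^\infty$. For example, it holds if $Y=h(S,U)+\varepsilon$, where $h(s,\cdot)$ is injective and $\varepsilon$ is an independent nondegenerate Gaussian vector. It excludes confounders of $D$ and $S$ that have no effect of their own on $Y$.

The selection condition holds if $\eta=1$, or if different values of $U$ give different laws of $(D,S)$. It is used only for $\Pi^{\mathrm{exp}}$.

Let $J$ be an interval in the support of the experimental action. Throughout, intervals have positive length. For $\varphi\in L^1$ and an interval $I\subset J$, define

$$[\varphi]_I=\sup_{d\ne\tilde d\in I}\frac{|\langle\varphi,a^{(r)}(d)-a^{(r)}(\tilde d)\rangle|}{\omega(|d-\tilde d|)}.$$

Call $\xi\in L^\infty$ *excited* if there is $C_\xi<\infty$ such that $|\langle\varphi,\xi\rangle|\le C_\xi[\varphi]_I$ for all $\varphi$ and $I$. In words, any average of the mechanism that sees the direction $\xi$ is nowhere smoother in $d$ than Assumption 1 requires. The excited directions form a linear space.

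**Assumption 2 (Richness).** There are an algebra $\mathcal B\ni A$ generating the Borel sets of $\mathcal S$, and a linear space $V\subset L^\infty(\pi)$ dense in $L^2(\pi)$, such that $1_B\otimes v$ is excited for all $B\in\mathcal B$ and $v\in V$.

Richness is the typical case, both topologically and under a Gaussian process with a product kernel. Let $\mathbb A$ be the set of mechanisms satisfying overlap, smoothness, and $\int_0^1f(d)\,\mathrm dd=1$. Its norm is the sum of the sup norms of $a,\dots,a^{(r)}$ and the best constant in Assumption 1.2.

**Proposition 1 (Richness is generic).** Fix any $\nu$, $\pi$, $r$, and $J$.

1. For every $\omega$, Assumption 2 holds on an open dense subset of $\mathbb A$.
2. Let $\omega(h)=\{h\log(e/h)\}^{1/2}$. Let $(\xi_j)$ list the functions $1_B\otimes1_E$, where $B$ and $E$ range over countable generating algebras, the first containing $A$. Let $Z(d)=\sum_j2^{-j}Z_j(d)\xi_j$, where the $Z_j$ are independent $r$-fold integrated Brownian motions. For every $a\in\mathbb A$ and $t>0$, almost surely, $a+t\{Z-\int_0^1Z_{\mathcal S}(d)\,\mathrm dd\}$ satisfies Assumption 2, and it lies in $\mathbb A$ if it is bounded away from zero.

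### 3.2 Main result

**Theorem 1 (Identification under general hidden confounding).** Suppose the true model satisfies Assumptions 1 and 2. Consider any other model, with any Polish confounder space, that satisfies Assumption 1 and generates the same observed laws. Then the two models have the same $\Pi^{\mathrm{obs}}(d)$ and the same $\Pi^{\mathrm{exp}}(d)$ for every $d\in[0,1]$. In particular, they have the same long term dose response curves.

*Proof sketch.* By (1), $e(d)$ is a nonlinear functional of $a(d)$, and the two models agree on its value. Richness and completeness let us differentiate this equality with respect to the mechanism. The result is again an equality along $J$, so we can repeat the operation. It follows that the models agree on all the moments

$$\int\frac{v_1}{f(d)}\cdots\frac{v_j}{f(d)}\,g_A(d)\,\eta\,d\pi,\qquad v_1,\dots,v_j\in V.$$

These moments force the linear correspondence between the two latent spaces to preserve products. It then also preserves the quotient $a/f$, which defines the intervention. See Appendix A. ∎

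**Remark 1 (Scope).** The competing model need not be rich. The conclusion covers actions outside $J$, which the experiment may never have tried. It also covers both populations, although their confounder distributions differ in an unknown way.

**Remark 2 (Unknown smoothness).** Among rich Hölder models, the order $r+\alpha$ need not be known. Take $\varphi=1$ and $\xi=1\otimes v$ with $\int v\,d\pi\ne0$. Richness then says that the observed density of $D$ has Hölder order exactly $r+\alpha$.

## 4 Method: Latent classes as poles

Theorem 1 gives no estimator, and Assumption 2 excludes analytic mechanisms such as Example 1. We now remove both limitations when $\mathcal U=\{1,\dots,k\}$ and $\mathcal S=\{1,\dots,\ell\}$, with $k,\ell\ge2$ and $A=\{1\}$. From here on, $Y$ is real and bounded, and Assumptions 1 and 2 are not imposed.

### 4.1 Rational representation

Let $p_{su}(d)$ be the observational joint density of $(D,S,U)$. Put $p_s=(p_{su})_u$, $p_{+u}=\sum_sp_{su}$, and $\gamma_{su}=\mathbb E(Y\mid s,u)$. Let $\rho^G_u=\mathbb P(U=u\mid G)$, so that $\rho_u^{\mathrm{obs}}=\int_0^1p_{+u}$. A *$k$-class model* has $p$ continuous and positive, and $\rho^{\mathrm{exp}}$ positive. In such a model,

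$$e(d)=\sum_u\rho_u^{\mathrm{exp}}\frac{p_{1u}(d)}{p_{+u}(d)},\qquad \theta^G(d)=\sum_{s,u}\rho^G_u\gamma_{su}\frac{p_{su}(d)}{p_{+u}(d)}.\tag{2}$$

Choose bounded features $\psi:\mathcal Y\to\mathbb R^k$ with first coordinate equal to one. Let $\Psi_s$ be the matrix whose $u$th column is $\mathbb E\{\psi(Y)\mid s,u\}$. Define

$$x_s(d)=\Psi_sp_s(d),\qquad y_s(d)=\sum_u\gamma_{su}p_{su}(d),\qquad x=(x_1,\dots,x_\ell)\in\mathbb R^{\ell k}.$$

These functions are observable. They are the observational regressions of $\psi(Y)1\{S=s\}$ and $Y1\{S=s\}$ on $D$, multiplied by the density of $D$. A *form* means a homogeneous polynomial.

**Assumption 3 (Observable rank condition).** No nonzero form of degree $2k$ vanishes almost surely at $x(D)$, when $D$ is the experimental action.

Equivalently, the Gram matrix of the monomials of degree $2k$ in $x(D)$ is nonsingular. Forms of lower degree then cannot vanish either. In particular, each $\Psi_s$ is invertible, so completeness is a consequence. Moreover, $k$ is the dimension of the span, over $d$, of the observable measures $\sum_up_{1u}(d)K(\cdot\mid1,u)$. We treat $k$ as given.

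**Example 2 (Logit models).** Let $f(d,u)\propto e^{b_ud}$. Let $S$ be multinomial logit in $d$ within each class, with slopes $c_{su}$ relative to a base category. Suppose these $\ell k$ slopes are linearly independent over $\mathbb Q$, as is true almost everywhere. The field generated by the $p_{su}(\cdot)$ contains the $\ell k$ algebraically independent functions $e^{b_ud}$ and $e^{c_{su}d}$. So the $p_{su}(\cdot)$ are themselves algebraically independent. Since they are analytic,

$$\text{every nonzero polynomial is nonzero at }p(d)\text{ for almost every }d.\tag{3}$$

Assumption 3 follows if the $\Psi_s$ are invertible and the experimental action has a density. This covers Example 1, with $\psi(y)=(1,y)$.

On $\mathbb R^{\ell k}$, define the linear forms $\lambda_{su}(x)=(\Psi_s^{-1}x_s)_u$ and $\lambda_u=\sum_s\lambda_{su}$. Thus $\lambda_{su}$ is the $s$th block of $\lambda_u$, and $\lambda_{su}\{x(d)\}=p_{su}(d)$. By (2),

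$$e(d)=\frac{P_0\{x(d)\}}{Q_0\{x(d)\}},\qquad Q_0=\prod_u\lambda_u,\qquad P_0=\sum_u\rho_u^{\mathrm{exp}}\lambda_{1u}\prod_{v\ne u}\lambda_v.\tag{4}$$

**Theorem 2 (Representation via poles).** Under Assumption 3, a pair $(P,Q)$ of forms of degree $k$ satisfies

$$\mathbb E\Big(t\{x(D)\}\big[Q\{x(D)\}1\{S=1\}-P\{x(D)\}\big]\ \Big|\ G=\mathrm{exp}\Big)=0\tag{5}$$

for every monomial $t$ of degree $2k$ if and only if it is a multiple of $(P_0,Q_0)$. Consequently, $\theta^{\mathrm{obs}}$ and $\theta^{\mathrm{exp}}$ are identified among all $k$-class models.

### 4.2 Estimator

As in Padé approximation, clearing the denominator makes the equations linear in the unknown coefficients.

**Algorithm 1 (Deconfounded long term dose response).**

1. Estimate $x$ and $y$ from the observational sample.
2. Form the experimental sample analogue of the linear system (5), using $\hat x$. Let $(\hat P,\hat Q)$ be a unit coefficient vector minimizing its residual, that is, a right singular vector.
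3. Find linear forms $\hat\lambda_1,\dots,\hat\lambda_k$ whose product is nearest to $\hat Q$ in coefficient norm. Rescale them by least squares so that their sum is nearest to the form $x\mapsto\sum_sx_{s1}$. Set $\hat p_{su}(d)=\hat\lambda_{su}\{\hat x(d)\}$.
4. Set $\hat\rho_u^{\mathrm{obs}}=\int_0^1\hat p_{+u}$. Obtain $\hat\rho^{\mathrm{exp}}$ by regressing $1\{S=1\}$ on $\{\hat p_{1u}(D)/\hat p_{+u}(D)\}_u$ in the experiment. Obtain $(\hat\gamma_{su})_u$ by projecting $\hat y_s$ on $(\hat p_{su})_u$ in $L^2[0,1]$.
5. Substitute into (2), and truncate to a fixed bounded interval containing the range of $Y$. If any step is undefined, return zero.

Only Step 3 involves a nonlinear search, and its dimension does not depend on the sample sizes.

## 5 Theory: Minimax uniform rate

Suppose $p$ belongs to the Hölder space $C^\beta[0,1]$, with $\beta>0$. The two samples are independent and each is i.i.d., with sizes $n^{\mathrm{obs}}$ and $n^{\mathrm{exp}}$. In Step 1, use the projection estimator onto piecewise polynomials of degree $\lfloor\beta\rfloor$, on equal bins of width $h\asymp(\log n^{\mathrm{obs}}/n^{\mathrm{obs}})^{1/(2\beta+1)}$. Define

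$$\varepsilon_n=\left(\frac{\log n^{\mathrm{obs}}}{n^{\mathrm{obs}}}\right)^{\beta/(2\beta+1)}+(n^{\mathrm{exp}})^{-1/2}.$$

In a *neighborhood* of a model, $p$ varies in $C^\beta$ norm, $K$ in total variation, and $\rho^{\mathrm{exp}}$ in Euclidean norm. The experimental design and the bound on $Y$ stay fixed. Call the short term reward *relevant* if $s\mapsto\gamma_{su}$ is nonconstant for every $u$.

**Theorem 3 (Minimax uniform rate).** Consider a $k$-class model with $p\in C^\beta$ that satisfies Assumption 3. For every sufficiently small neighborhood $\mathcal N$, there are constants $0<c<C<\infty$ such that the following hold for large sample sizes.

1. Algorithm 1 satisfies $\sup_{\mathcal N}\mathbb E\max_G\|\hat\theta^G-\theta^G\|_\infty\le C\varepsilon_n$.
2. If the short term reward is relevant and $n^{\mathrm{exp}}\le n^{\mathrm{obs}}$, then every estimator satisfies $\sup_{\mathcal N}\mathbb E\max_G\|\hat\theta^G-\theta^G\|_\infty\ge c\varepsilon_n$.

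**Remark 3 (Small experiments).** The experiment only has to resolve finitely many mixing parameters. The shape of the curve comes from the confounded sample. An experiment of size $(n^{\mathrm{obs}}/\log n^{\mathrm{obs}})^{2\beta/(2\beta+1)}$ therefore suffices to attain the sup norm rate of one-dimensional regression with $n^{\mathrm{obs}}$ observations.

## 6 Application: How many arms should an experiment have?

Suppose the experiment randomizes over $m$ actions $d_1,\dots,d_m$, while the observational action remains continuous. Assumption 3 calls for as many arms as there are monomials of degree $2k$. Identification itself needs far fewer. Let

$$N=(k-1)(\ell k+1).$$

**Theorem 4 (Number of arms).** Consider a $k$-class model satisfying (3), in which the laws $K(\cdot\mid s,1),\dots,K(\cdot\mid s,k)$ are linearly independent for each $s$. The following hold for almost every $(d_1,\dots,d_m)$.

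1. If $m>N$, then $\theta^{\mathrm{obs}}$ and $\theta^{\mathrm{exp}}$ are identified among all $k$-class models.
2. Suppose also that the short term reward is relevant, and that $K(\cdot\mid s,u)\le CK(\cdot\mid s,v)$ for some $C$ and all $s,u,v$. If $m<N$, then neither curve is identified. If $m(\ell-1)<N$, then neither is identified even when the experiment records all of $S$.

With a binary confounder and a binary short term reward, six arms suffice and four do not. Since $2(\ell-1)<N$ for all $k,\ell\ge2$, two arms always fall below the threshold. Since $N$ grows like $k^2$, no fixed number of arms handles every $k$. A continuously randomized action does.

## 7 Discussion

In long term causal inference, a continuous action has mainly been treated as an obstacle to estimation. It is also a source of identification: generically, it removes the need for proxies, even when hidden traits confound every variable and the experimental population is unrepresentative. For design, this favors spreading an experiment over many doses.

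The results have limits. They exclude direct effects of the action on the long term reward, and they require the observational data to record the action. For general confounders, Theorem 1 relies on fine scale variation in the mechanism, and we prove no rate of estimation. For latent classes, the constant in Theorem 3 depends on a polynomial Gram matrix that may be poorly conditioned, and we have not studied numerical performance.

## Appendix A: Identification

Primes denote objects of the competing model. Equality of the observed laws and continuity in $d$ give $\mathcal Ka(d)=\mathcal K'a'(d)$ on $[0,1]$ and $e=e'$ on $J$.

### A.1 Differentiating with respect to the mechanism

**Lemma A.1.** Let $\xi$ be excited.

1. There is a unique $\xi'\in L^\infty(\nu\otimes\pi')$ with $\mathcal K'\xi'=\mathcal K\xi$. We call it the *partner* of $\xi$.
2. Let $H$ be infinitely differentiable on $(0,\infty)^2$, and let $\zeta\in L^\infty(\pi)$ and $\zeta'\in L^\infty(\pi')$. Put
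$$\Phi(z)=\int H(z_A,z_{A^c})\,\zeta\,d\pi,\qquad \Phi'(z)=\int H(z_A,z_{A^c})\,\zeta'\,d\pi'.$$
If $\Phi\{a(d)\}=\Phi'\{a'(d)\}$ on $J$, then $\langle\nabla\Phi\{a(d)\},\xi\rangle=\langle\nabla\Phi'\{a'(d)\},\xi'\rangle$ on $J$.

*Proof.* For $d\ne\tilde d$, let

$$\delta(d,\tilde d)=\frac{a^{(r)}(d)-a^{(r)}(\tilde d)}{\omega(|d-\tilde d|)},$$

and define $\delta'$ likewise. Both are uniformly bounded, and $\mathcal K\delta=\mathcal K'\delta'$.

For an interval $I\subset J$, let $\mathcal C_I$ be the weak-star closed absolutely convex hull of the pairs $(\delta,\delta')$ with $d,\tilde d\in I$. It is compact by the Banach–Alaoglu theorem. Its first projection is therefore compact and convex, with support function $\varphi\mapsto[\varphi]_I$. By the Hahn–Banach theorem, that projection contains $\xi/C_\xi$. Thus $(\xi,\xi'_I)\in C_\xi\mathcal C_I$ for some $\xi'_I$.

Each functional $z\mapsto\mathcal Kz(B\times C)$ is weak-star continuous, and likewise for $\mathcal K'$. Hence $\mathcal K\xi=\mathcal K'\xi'_I$. By completeness, $\xi'_I$ is the only bounded solution, so it does not depend on $I$. This proves the first claim.

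Now fix $d_0\in J$ and let $I\ni d_0$ shrink. Every derivative of $\Phi$ is bounded on sets of the form $\{c\le z\le C\}$ with $c>0$, and $\nabla\Phi(z)\in L^1$. Uniformly over $d\ne\tilde d$ in $I$,

$$\frac{(\Phi\circ a)^{(r)}(d)-(\Phi\circ a)^{(r)}(\tilde d)}{\omega(|d-\tilde d|)}=\langle\nabla\Phi\{a(d_0)\},\delta(d,\tilde d)\rangle+o(1).\tag{6}$$

For $r=0$, this is the mean value theorem. For $r\ge1$, the chain rule gives $(\Phi\circ a)^{(r)}=\langle\nabla\Phi(a),a^{(r)}\rangle+R$, where $R$ involves only $a,\dots,a^{(r-1)}$. Both $R$ and $\nabla\Phi(a)$ are Lipschitz in $d$, so (6) follows from $h/\omega(h)\to0$.

The competing model satisfies (6) with the same left side. So the functional

$$(z,z')\mapsto\langle\nabla\Phi\{a(d_0)\},z\rangle-\langle\nabla\Phi'\{a'(d_0)\},z'\rangle$$

is uniformly $o(1)$ on the pairs generating $\mathcal C_I$. Being linear and weak-star continuous, it is uniformly $o(1)$ on $\mathcal C_I$. It therefore vanishes at $(\xi,\xi')$. ∎

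### A.2 Proof of Theorem 1

*Step 1: moments.* For $v\in V$, let $\xi'_v$ be the partner of $1_{A^c}\otimes v$. The measure $\mathcal K(1_Bz)$ is the restriction of $\mathcal Kz$ to $B\times\mathcal Y$, and likewise for $\mathcal K'$. By uniqueness, $\xi'_v$ vanishes for $s\in A$. Also, for $B\in\mathcal B$ with $B\subset A^c$ and $\nu(B)>0$, the partner of $1_B\otimes v$ is $1_B\xi'_v$. Write $W_Bv=(\xi'_v)_B/\nu(B)$.

We claim that for all $j\ge0$, all such pairs $(B_i,v_i)$, and all $d\in J$,

$$\int\prod_{i=1}^j\frac{v_i}{f(d)}\;g_A(d)\,\eta\,d\pi=\int\prod_{i=1}^j\frac{W_{B_i}v_i}{f'(d)}\;g'_A(d)\,\eta'\,d\pi'.\tag{7}$$

The case $j=0$ is $e=e'$. Given the case $j$, apply Lemma A.1 with

$$H(z_1,z_2)=\frac{z_1}{(z_1+z_2)^{j+1}},\qquad\zeta=\eta\prod_{i\le j}v_i,\qquad\zeta'=\eta'\prod_{i\le j}W_{B_i}v_i,\qquad\xi=\frac{1_{B_{j+1}}\otimes v_{j+1}}{\nu(B_{j+1})}.$$

Both $\xi$ and its partner move only the second argument of $H$. Dividing by $-(j+1)$ gives the case $j+1$.

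Expanding a square and using (7) with $j=2$ shows that $W_Bv-W_{\tilde B}v$ has zero norm. So $W_Bv$ does not depend on $B$, and we call it $Wv$. Since $\mathcal B$ generates the Borel sets, $\xi'_v=1_{A^c}\otimes Wv$. Therefore

$$\mathcal K(1_B\otimes v)=\mathcal K'(1_B\otimes Wv)\qquad\text{for Borel }B\subset A^c\text{ and }v\in V.\tag{8}$$

*Step 2: products.* Fix $d\in J$. Let $d\mu=g_A(d)\eta\,d\pi$ and $d\mu'=g'_A(d)\eta'\,d\pi'$. These densities are bounded above and away from zero.

By (7), the linear map $T_d:v/f(d)\mapsto Wv/f'(d)$ preserves all mixed moments, including total mass. The variables are bounded, so $T_d$ preserves their joint laws. Its domain is dense in $L^2(\mu)$. It therefore extends to an isometry $T_d:L^2(\mu)\to L^2(\mu')$ that preserves the joint law of every finite family. In particular, $T_d1=1$, the map preserves essential bounds, and $T_d(vw)=T_dv\,T_dw$ whenever $w$ is bounded.

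The formula $Wv=f'(d)\,T_d\{v/f(d)\}$ now extends $W$ to a bounded operator from $L^2(\pi)$ to $L^2(\pi')$, which is also bounded in sup norm. Since $V$ is dense, the extension does not depend on $d$. For every $d\in J$,

$$Wf(d)=f'(d),\qquad Wv=(W1)\,T_dv.\tag{9}$$

*Step 3: the mechanisms correspond.* Let $W$ act on functions of $(s,u)$ with $s$ held fixed. The operators $\mathcal K$ and $\mathcal K'$ are continuous from $L^2$ to total variation. So (8) gives $\mathcal Kz=\mathcal K'Wz$ for every $z\in L^2$ that vanishes for $s\in A$. Take $z=1_{A^c}a(d)$. Since $Wz$ is bounded, completeness gives $a'(d)=Wa(d)$ on $A^c$, for every $d\in[0,1]$.

Exchange $A$ and $A^c$, using $1-e$ in place of $e$. This yields an operator $\tilde W$ with the same properties on $A$. For $d\in J$, by (9),

$$Wa_A(d)=Wf(d)-Wa_{A^c}(d)=f'(d)-a'_{A^c}(d)=a'_A(d)=\tilde Wa_A(d).$$

The functions $a_A(d)$, for $d\in J$, have dense span in $L^2(\pi)$. Indeed, if $\chi$ is orthogonal to all of them, then $[1_A\otimes\chi]_J=0$. Richness then makes $\chi$ orthogonal to $V$, so $\chi=0$. Hence $W=\tilde W$, and

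$$\mathcal K=\mathcal K'W\ \text{ on }L^2,\qquad a'(d)=Wa(d)\ \text{ for all }d\in[0,1].\tag{10}$$

Integrating the second identity over $s$ and $d$ gives $W1=1$. By (9), $W=T_d$, so $W$ preserves products.

*Step 4: the targets.* From $a'(d)=W\{f(d)g(d)\}=f'(d)\,Wg(d)$, we get $g'(d)=Wg(d)$. By (10), $\mathcal K'g'(d)=\mathcal Kg(d)$. This is the claim for $\Pi^{\mathrm{obs}}$.

It remains to show that $\eta'=W\eta$. Taking total masses in (10) gives $\int Wv\,d\pi'=\int v\,d\pi$. For $d\in J$, the map $W=T_d$ also carries $\mu$-integrals to $\mu'$-integrals. Apply the latter fact to $v/g_A(d)$ and the former to $v\eta$:

$$\int(Wv)\,\eta'\,d\pi'=\int v\eta\,d\pi=\int(Wv)(W\eta)\,d\pi'.$$

So $\eta'-W\eta$ is orthogonal to the range of $W$. That range is closed, and it contains all polynomials in the bounded functions $a'_B(d)=Wa_B(d)$. By Assumption 1.4, it contains $\eta'$. Hence $\eta'=W\eta$, and

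$$\mathcal K'\{\eta'g'(d)\}=\mathcal K'W\{\eta g(d)\}=\mathcal K\{\eta g(d)\}.\qquad∎$$

### A.3 Proof of Proposition 1

*Part 1.* Let $L(a)$ be the infimum of $[\varphi]_I$ over $I\subset J$ and $\|\varphi\|_1=1$. If $L(a)>0$, then every $\xi\in L^\infty$ is excited. The function $L$ is Lipschitz on $\mathbb A$, so $\{L>0\}$ is open.

For density, list all pairs $(I_j,\varphi_j)$, where $I_j\subset J$ has rational endpoints and $\varphi_j$ lies in a countable dense subset of the unit sphere of $L^1$. Choose $h_j\downarrow0$ and $c_j$ such that

$$[c_j-h_j,c_j+h_j]\subset I_j,\qquad\omega(h_{j+1})\le\frac{\omega(h_j)}3,\qquad\frac{\omega(h_{j+1})}{h_{j+1}}\ge\frac{2\omega(h_j)}{h_j}.$$

Let $w$ be the $r$-fold integral from zero of

$$w^{(r)}(d)=\sum_j\epsilon_j\,\omega(h_j)\left(1-\frac{|d-c_j|}{h_j}\right)_+\operatorname{sign}(\varphi_j),\qquad\epsilon_j=\pm1.$$

At lag $h$, the increment of $w^{(r)}$ is at most $\sum_j\min\{\omega(h_j),h\,\omega(h_j)/h_j\}\le4\omega(h)$. Here we sum two geometric series and use that $\omega(h)/h$ is nonincreasing.

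Fix $a\in\mathbb A$ and $t>0$, and choose the signs in order. Consider the increment of $\langle\varphi_j,(a+tw)^{(r)}\rangle$ over $[c_j-h_j,c_j]$. The $j$th term contributes $\epsilon_jt\omega(h_j)$. Give it the same sign as the combined contribution of $a$ and the earlier terms. Later terms contribute at most $t\omega(h_j)/2$ in absolute value. Thus $[\varphi_j]_{I_j}\ge t/2$ for every $j$, and $L(a+tw)\ge t/2$ by continuity in $\varphi$.

Subtracting $\int_0^1w_{\mathcal S}(d)\,\mathrm dd$ from $w$ restores the normalization and changes no increment. For small $t$, the result lies in $\mathbb A$, and it converges to $a$ as $t\to0$.

*Part 2.* The $\omega$-seminorm of Brownian motion has finite mean, by Lévy's modulus of continuity and Fernique's theorem. So $Z$ satisfies Assumption 1.2 almost surely.

For fixed $\varphi$, the process $\langle\varphi,tZ^{(r)}\rangle$ is Brownian motion with variance parameter $\sigma(\varphi)^2=t^2\sum_j4^{-j}\langle\varphi,\xi_j\rangle^2$. Suppose $\sigma(\varphi)>0$, and divide $I$ into $n$ pieces of length $h$. The increments of $\langle\varphi,(a+tZ)^{(r)}\rangle$ over the pieces are independent Gaussians. Shifting a centered Gaussian can only lower the probability of a symmetric interval. Hence, for the perturbed mechanism,

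$$\mathbb P\{[\varphi]_I<\sigma(\varphi)\}\le\mathbb P\left\{|N(0,1)|\le\sqrt{\log(e/h)}\right\}^n\le\left\{1-c\sqrt{h/\log(e/h)}\right\}^n\to0.$$

Almost surely, then, $[\varphi]_I\ge\sigma(\varphi)$ for all rational $I$ and a countable dense set of $\varphi$. By continuity and monotonicity, this holds for all $\varphi$ and $I$. Since $\sigma(\varphi)\ge t2^{-j}|\langle\varphi,\xi_j\rangle|$, every $\xi_j$ is excited. ∎

## Appendix B: Algorithm derivation

*Proof of Theorem 2.* Let $R=QP_0-PQ_0$, a form of degree $2k$. By (4), the left side of (5) is the experimental mean of $tR/Q_0$ at $x(D)$. If $(P,Q)$ is a multiple of $(P_0,Q_0)$, then $R=0$ and (5) holds.

Conversely, if (5) holds for all monomials, it holds for $t=R$. Since $Q_0\{x(d)\}=\prod_up_{+u}(d)>0$, we get $R\{x(D)\}=0$ almost surely. Assumption 3 gives $R=0$.

The forms $P_0$ and $Q_0$ are coprime. Indeed, modulo $\lambda_u$, the form $P_0$ equals $\rho_u^{\mathrm{exp}}\lambda_{1u}\prod_{v\ne u}\lambda_v$. None of these factors is proportional to $\lambda_u$, because the $\lambda_{sv}$ are coordinates on $\mathbb R^{\ell k}$ and $\ell\ge2$. So $Q_0$ divides $Q$. Comparing degrees shows that $(P,Q)$ is a multiple of $(P_0,Q_0)$.

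Unique factorization now determines the $\lambda_u$ up to order and scale. The first row of each $\Psi_s$ consists of ones, so $\sum_u\lambda_u(x)=\sum_sx_{s1}$. The $\lambda_u$ are linearly independent, so this identity fixes the scales. It follows that $p$ and $\rho^{\mathrm{obs}}$ are determined.

The functions $(p_{1u}/p_{+u})_u$ are linearly independent under the experimental law of $D$. Otherwise, clearing denominators would give a nonzero form of degree $k$ vanishing at $x(D)$. Similarly, the functions $(p_{su})_u$ are linearly independent for each $s$. So $e$ determines $\rho^{\mathrm{exp}}$, and $y$ determines $\gamma$.

Finally, Assumption 3 is a property of the observed laws. The same reconstruction therefore applies to every $k$-class model that generates them, and (2) gives the same curves. ∎

## Appendix C: Uniform rate proof

*Proof of Theorem 3, upper bound.* Steps 2 and 4 of Algorithm 1 use finitely many experimental sample means. Evaluate these at the true $x$ and $p$, and let $\Delta_1$ be their largest deviation from their expectations. The summands are bounded, so $\mathbb E\Delta_1\lesssim(n^{\mathrm{exp}})^{-1/2}$.

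Let $\Delta_2=\|\hat x-x\|_\infty+\|\hat y-y\|_\infty$. The projection bias is $O(h^\beta)$. In a bounded Legendre basis on each bin, every estimated coefficient is an average of variables with size and variance $O(1/h)$. There are $O(1/h)$ coefficients. Bernstein's inequality and a union bound give

$$\mathbb E\Delta_2\lesssim h^\beta+\left(\frac{\log n^{\mathrm{obs}}}{n^{\mathrm{obs}}h}\right)^{1/2}.$$

Thus $\Delta=\Delta_1+\Delta_2$ satisfies $\mathbb E\Delta\lesssim\varepsilon_n$. We show that each later step has error $O(\Delta)$, once $\Delta$ is below a fixed constant.

In Step 2, the sample matrix is within $O(\Delta)$ of the matrix of (5). By Theorem 2, the latter has a one-dimensional null space. So $(\hat P,\hat Q)$ is within $O(\Delta)$ of a unit vector $c_0(P_0,Q_0)$.

In Step 3, the product of linear forms nearest to $\hat Q$ is within $2\|\hat Q-c_0Q_0\|$ of $c_0Q_0$. Consider the map $(c,l_1,\dots,l_k)\mapsto c\prod_ul_u$, where the $l_u$ are linear forms of unit norm. By compactness and unique factorization, a product near $c_0Q_0$ has its factors near the true normalized factors, up to order and sign.

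The derivative of this map is injective at the true factors. To see this, suppose $\dot c/c+\sum_u\dot l_u/l_u=0$. The $l_u$ are pairwise nonproportional, so $l_u$ must divide $\dot l_u$. Tangency to the unit sphere then gives $\dot l_u=0$, and hence $\dot c=0$. The map is therefore locally bi-Lipschitz, and the factors have error $O(\Delta)$.

The rescaling in Step 3 and the regressions in Step 4 have nonsingular population Gram matrices, as shown in Appendix B. Their errors are also $O(\Delta)$. Since $p_{+u}$ is bounded away from zero, (2) gives $\max_G\|\hat\theta^G-\theta^G\|_\infty=O(\Delta)$.

When $\Delta$ exceeds the fixed constant, the same bound follows from truncation. All the matrices and factors above depend continuously on the model, so the constants are uniform on a small neighborhood. Taking expectations proves the claim.

*Lower bound.* It suffices to bound the risk below by a multiple of each term of $\varepsilon_n$.

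Let $\theta_u=\sum_s\gamma_{su}p_{su}/p_{+u}$. If $\theta_1=\theta_2$, then the quadratic form $p_{+2}\sum_s\gamma_{s1}p_{s1}-p_{+1}\sum_s\gamma_{s2}p_{s2}$ vanishes along $p(d)$. It is nonzero by relevance, which contradicts Assumption 3. So $\theta_1\ne\theta_2$.

Move mass $c(n^{\mathrm{exp}})^{-1/2}$ from $\rho_2^{\mathrm{exp}}$ to $\rho_1^{\mathrm{exp}}$. The observational law is unchanged, and the Kullback–Leibler divergence between the experimental samples is $O(c^2)$. The curve $\theta^{\mathrm{exp}}$ moves by $c(n^{\mathrm{exp}})^{-1/2}\|\theta_1-\theta_2\|_\infty$. Le Cam's two-point bound gives the second term.

For the first term, choose $s,\tilde s$ with $\gamma_{s1}\ne\gamma_{\tilde s1}$. For each bin, define an alternative by moving a smooth bump of height $ch^\beta$, supported in that bin, from $p_{\tilde s1}$ to $p_{s1}$. For small $c$, all the alternatives lie in $\mathcal N$.

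Each alternative leaves $p_{+1}$ unchanged, and it changes $\theta^{\mathrm{obs}}$ only in its own bin, by order $ch^\beta$. So the curves are separated by that order. Averaged over the bins, the divergence from the original model is

$$O\{c^2(n^{\mathrm{obs}}+n^{\mathrm{exp}})h^{2\beta+1}\}=O\{c^2\log(1/h)\}.$$

For small $c$, Fano's inequality gives a risk of order at least $h^\beta$ (Tsybakov, 2009, Chapter 2). ∎

## Appendix D: Number of arms

### D.1 Observationally equivalent models

By (3), the vectors $p_s(d)$ span $\mathbb R^k$. Hence the observational law determines the span of the $k$ measures $K(\cdot\mid s,u)$. In any competing $k$-class model, the measures $K'(\cdot\mid s,v)$ must be a basis of that span. Therefore

$$K(\cdot\mid s,u)=\sum_vM_s(v,u)K'(\cdot\mid s,v),\qquad p'_s=M_sp_s,\tag{11}$$

for invertible matrices $M_s$ whose columns sum to one. This is the ambiguity described by Henry et al. (2014), once for each $s$.

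A competitor is thus indexed by $\tau=(M_1,\dots,M_\ell,\rho')$, where $\rho'$ is its positive vector of experimental class probabilities. These parameters lie in a semialgebraic set of dimension $\ell k(k-1)+k-1=N$. The truth is $\tau_0=(I,\rho)$, where $\rho=\rho^{\mathrm{exp}}$.

For $z\in\mathbb R^{\ell k}$, write $Mz=(M_sz_s)_s$ and

$$g_{sv}(z)=\frac{z_{sv}}{z_{+v}},\qquad F_s(\tau,z)=\sum_v\rho'_vg_{sv}(Mz),\qquad Q_\tau(z)=\prod_v(Mz)_{+v}.$$

The competitor predicts $\mathbb P(S=s\mid D=d,G=\mathrm{exp})=F_s\{\tau,p(d)\}$.

**Lemma D.1 (Matching poles).** Suppose $s\mapsto c_{su}$ is nonconstant for every $u$. If $\sum_{s,u}c_{su}g_{su}(z)$ equals a polynomial divided by $Q_\tau(z)$, then all the $M_s$ equal one permutation matrix.

*Proof.* The linear form $\sum_sc_{su}z_{su}$ is not a multiple of $z_{+u}$. So the reduced denominator is $\prod_uz_{+u}$, and it must divide $Q_\tau$. Both have degree $k$. Hence $(Mz)_{+v}=b_vz_{+\sigma(v)}$ for a permutation $\sigma$ and constants $b_v$. Comparing coefficients gives $M_s(v,u)=b_v1\{u=\sigma(v)\}$ for every $s$. The column sums force $b_v=1$. ∎

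We also use a consequence of (3) and Fubini's theorem: every nonzero polynomial in $(z^1,\dots,z^m)$ is nonzero at $\{p(d_1),\dots,p(d_m)\}$ for almost every choice of arms.

### D.2 Proof of Theorem 4

*Part 1.* Suppose $F_1(\tau,\cdot)=F_1(\tau_0,\cdot)$ as rational functions. Lemma D.1 and linear independence of the $g_{1u}$ show that $\tau$ merely relabels the classes. For every other $\tau$, the polynomial

$$R_\tau=Q_\tau Q_{\tau_0}\{F_1(\tau,\cdot)-F_1(\tau_0,\cdot)\}$$

is therefore nonzero.

Consider the semialgebraic set of tuples $(\tau,z^1,\dots,z^m)$ such that $\tau$ is not a relabeling and $R_\tau(z^i)=0$ for all $i$. Its fiber over each $\tau$ has dimension at most $m(\ell k-1)$. Its dimension is therefore at most $N+m(\ell k-1)<m\ell k$.

Projection does not increase semialgebraic dimension, and a semialgebraic set of less than full dimension lies in the zero set of a nonzero polynomial (Bochnak et al., 1998, Section 2.8). So for almost every choice of arms, only relabelings fit the experiment. Relabelings preserve both curves.

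*Part 2.* Let $\Gamma(\tau,z)$ collect the recorded probabilities $F_s(\tau,z^i)$, where now $z=(z^1,\dots,z^m)$. It has $m$ coordinates if only $1\{S=1\}$ is recorded, and $m(\ell-1)$ if all of $S$ is. Let $q$ be the maximal rank of $\partial_\tau\Gamma$ over all $(\tau,z)$ where it is defined. By hypothesis, $q<N$.

We first show that this rank is attained at $\tau_0$ for some $z$. Every tangent direction at $M_s$ can be written $H_sM_s$, where the columns of $H_s$ sum to zero. So the rank at $(M,\rho',z)$ equals the rank at $(I,\rho',Mz)$. At a point $(I,\rho',z)$, the derivative of $F_s(\tau,z^i)$ is

$$\sum_v\dot\rho_v\,g_{sv}(z^i)+\sum_{v,t,u}\rho'_v\,H_t(v,u)\,z^i_{tu}\,\frac{\partial g_{sv}}{\partial z_{tv}}(z^i).$$

Put $b_u=\rho_u/\rho'_u$. Replace $\rho'$ by $\rho$, $z^i_{tu}$ by $b_uz^i_{tu}$, and $H_t(v,u)$ by $H_t(v,u)/b_u$. The column sums remain zero. The display is unchanged, because $g_{sv}$ is homogeneous of degree zero in $(z_{tv})_t$. Hence every rank that occurs also occurs at $\tau_0$.

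Some $q\times q$ minor of $\partial_\tau\Gamma(\tau_0,z)$ is thus a nonzero rational function of $z$. For almost every choice of arms, the rank therefore equals $q$ throughout a neighborhood of $\tau_0$. By the constant rank theorem, there are points $\tau\ne\tau_0$, arbitrarily close to $\tau_0$, with the same experimental probabilities.

Such points define valid models through (11). The densities $p'$ are positive by continuity. The measures $K'$ have mass one, and they are nonnegative because $K(\cdot\mid s,u)\le CK(\cdot\mid s,v)$.

We may assume $m\ge k-1$. Adding arms up to that number only adds information, and it preserves the hypothesis because $(k-1)(\ell-1)<N$. For almost every choice of arms, the vectors $(g_{1u}\{p(d_i)\})_u$ and the vector of ones then span $\mathbb R^k$. So $M=I$ would force $\rho'=\rho$. The nearby points therefore have $M\ne I$, and the $M_s$ are not a common permutation matrix.

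Each curve of the competitor is a polynomial divided by $Q_\tau$, evaluated at $p(d)$. By relevance, Lemma D.1 applies with $c_{su}=\rho_u^G\gamma_{su}$, so this rational function differs from the true one. By (3), the curves differ at almost every $d$, for both values of $G$. ∎
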